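\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\alg}{\emph{LiftMatch}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Path-Independent Load Balancing on Unrelated Machines:\\ The Optimal Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study load balancing on unrelated machines when jobs arrive and depart and machines fail and recover. An algorithm is \concept{path-independent} if its assignment depends only on the current jobs and machines. Aspnes, Yang and Yin gave such algorithms for identical machines and a fixed set of jobs, and asked about unrelated machines and about changing jobs. We answer both questions by determining the tradeoff between makespan and reassignments. Let $K$ bound the ratio of two finite processing times on the same machine. For every $\alpha>1$ we give a randomized path-independent algorithm with makespan at most $\alpha\cdot\OPT+\min\{\pmax,\OPT\}$. With $n$ jobs and $m$ machines, it moves $K^{1/(\alpha-1)}\polylog(nmK)$ jobs in expectation for each job that arrives, departs, or runs on a machine that is added or removed. The exponent $1/(\alpha-1)$ is optimal for every $\alpha$, even for algorithms that use the history, know the future and amortize their costs. In particular, for polylogarithmic $K$, makespan $(2+\eps)\cdot\OPT$ can be maintained path-independently with polylogarithmically many reassignments. The factor $2$ is also optimal.
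\end{abstract}

\section{Introduction}

Let $J$ be a finite set of jobs and $M$ a finite set of machines, and let $p_{ij}\in(0,\infty]$ be the \concept{processing time} of job $j$ on machine $i$. The pair $(i,j)$ is \concept{eligible} if $p_{ij}$ is finite. An assignment places each job on an eligible machine. The load of a machine is the total processing time of its jobs, and the \concept{makespan} is the largest load. When the $p_{ij}$ are arbitrary, the machines are called \concept{unrelated}.

We are interested in keeping the makespan small while both the jobs and the machines change, without moving many jobs. Aspnes, Yang and Yin~\cite{AYY} added the requirement that the assignment be independent of the past. Their motivation was interdomain routing, where jobs are destinations, machines are peering links, and a router selects routes from what is currently available. For identical machines and fixed jobs they came within a constant factor of optimal in both makespan and reassignments. They left open the case of unrelated machines, which they singled out because routing policies forbid some flows from using some links. They also left open the case of jobs that change over time.

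The difficulty with unrelated machines is that reassignments can multiply. Making room for one large job may displace many small ones. Each of these may be large on its new machine and displace many more. Thus even when all finite processing times are within a constant factor of each other, it is not clear that a small change can be kept from spreading through the whole system. We show that it can, and we find the exact exponent of the multiplication that cannot be avoided.

Formally, a \concept{state} $S$ consists of a set $J_S\subseteq J$ of at most $n$ jobs and a set $M_S\subseteq M$ of at most $m$ machines, such that each job in $J_S$ has an eligible machine in $M_S$. We write $\OPT(S)$ for its optimal makespan and $\pmax(S)$ for its largest finite processing time. Its \concept{aspect ratio} $K(S)$ is the largest value of $p_{ij}/p_{ij'}$ over eligible pairs $(i,j)$, $(i,j')$ of $S$ that share a machine. We omit $S$ when it is clear. A \concept{path-independent} algorithm $A$ draws a random seed once, and then outputs in each state $S$ an assignment $A_S$ determined by $S$ and the seed. Our algorithms use $n$, $m$ and the processing times within $S$, and need no knowledge of the other jobs and machines.

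\subsection{Our results}

The contributions are as follows.

\begin{itemize}
\item A lower bound for all algorithms. For $\alpha>1$ and $\beta<1/(\alpha-1)$, keeping the makespan within $\alpha\cdot\OPT+O(\pmax)$ can require $K^{\beta}$ reassignments per step, even offline and on average. This is Theorem~\ref{thm:lower} in Section~\ref{sec:measure}, where we also extend the normalized cost of~\cite{AYY} to unrelated machines.

\item A deterministic rule for splitting jobs among machines with different speeds and arbitrary forbidden pairs. It has makespan within $1+\eps$ of $\OPT$, and it magnifies any disturbance by only a polylogarithmic factor. It is the subject of Section~\ref{sec:price}.

\item The main result, an algorithm \alg\ for unrelated machines. For any $R\ge2$ it has makespan at most
\[
(1+\eps)\Bigl(1+\frac{\log K}{\log R}\Bigr)\cdot\OPT+\min\{\pmax,\OPT\}
\]
in every state, and normalized reassignment cost $R\cdot\poly(\log(nmR)/\eps)$. This is Theorem~\ref{thm:main} in Section~\ref{sec:alg}. It matches the exponent of the lower bound, so path-independence has no effect on that exponent.

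\item A version in which processing times have the form size over speed, some pairs are forbidden, and moving a job costs its size. This models rerouting traffic among links of different capacities. We obtain makespan $(3+\eps)\cdot\OPT$ at a normalized cost polylogarithmic in $n$, $m$ and the range of sizes (Corollary~\ref{cor:volume}).
\end{itemize}

Section~\ref{sec:concl} lists what remains open. The longer proofs are in the appendices.

\subsection{Related work}

Lenstra, Shmoys and Tardos~\cite{LST} gave a $2$-approximation for a single state, by rounding a fractional assignment at an additive cost of one job per machine. When jobs only arrive, Krishnaswamy, Li and Suriyanarayana~\cite{KLS}, building on Gupta, Kumar and Stein~\cite{GKS}, maintain makespan $(2+\eps)\cdot\OPT$ with $O_\eps(\log n)$ amortized reassignments. Their algorithm depends on the history and does not handle departures.

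With departures, Westbrook~\cite{Westbrook} obtains a constant ratio with logarithmic amortized cost for unit jobs with forbidden pairs. Awerbuch, Azar, Plotkin and Waarts~\cite{AAPW} obtain a logarithmic ratio with logarithmic amortized cost on unrelated machines. It is shown in~\cite{KLS} that ratio $\alpha$ requires $n^{\Omega(1/\alpha)}$ amortized reassignments, and our lower bound refines their tree of jobs with nested lifetimes. Bhattacharya, Buchbinder, Levin and Saranurak~\cite{BBLS} come within a polylogarithmic factor of the offline reassignment cost while losing $2+\eps$ in makespan. Their guarantee is relative and does not bound the offline cost itself. All of these algorithms use the history.

Path-independence is essentially the strong history independence of data structures~\cite{NT}. It has been studied for identical machines through consistent hashing~\cite{Karger,ASY,MTZ,AKT}, and for jobs with two random eligible machines by Bender, Kuszmaul, Shi and Silver~\cite{BKSS}. The bounds in those settings are sharper than ours. Closely related notions of stability have been studied for graph problems~\cite{VY,KY}. We know of no earlier path-independent algorithm with constant ratio and polylogarithmic cost under worst-case eligibility constraints, even for unit jobs.

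Several of our tools are borrowed. The rule in Section~\ref{sec:price} is a variant of proportional allocation~\cite{AZM}, analyzed through the link between monotone maps and $\ell_1$ contractions~\cite{CT}. Averaging over scales is in the spirit of the shifting technique~\cite{HM}, which Bernstein, Gupta and Wang~\cite{BGW} apply to unrelated machines to limit the range of processing times. We use it for a different purpose, to replace unrelated machines by machines with speeds. The rounding uses the slots of Shmoys and Tardos~\cite{ST} with slack as in~\cite{KLS}, correlated sampling~\cite{KT}, and deferred acceptance with rising offers~\cite{GS,CK}. Blelloch and Golovin~\cite{BG} used stable matchings for history-independent hashing. Our addition is a random stopping rule that keeps chains of displacements short. Its analysis uses a counting argument in the style of Kleitman and Winston~\cite{KW}.

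\section{Measuring performance}
\label{sec:measure}

The makespan of $A_S$ is compared with $\OPT(S)$. The \concept{reassignment cost} between two states is
\[
r_A(S,T)=|\{j\in J_S\cap J_T : A_S(j)\ne A_T(j)\}|.
\]
Expectations are over the seed with $S$ and $T$ fixed, so the adversary is oblivious. An \concept{execution} is a sequence of states.

\subsection{Normalized reassignment costs}

A machine that fails while holding many jobs causes many moves under any algorithm, so $r_A$ must be measured against the size of the change. Say that a pair $(i,j)$ is \concept{absent} from $T$ if $i\notin M_T$ or $j\notin J_T$. The \concept{forced cost} is
\[
f_A(S,T)=|\{j\in J_S : (A_S(j),j)\text{ is absent from }T\}|
+|\{j\in J_T : (A_T(j),j)\text{ is absent from }S\}|.
\]
When one job arrives or departs, $f_A=1$. When one machine fails or recovers, $f_A$ is the number of jobs it holds in the state where it is present. We say that $A$ has \concept{reassignment ratio} $\rho$ if
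\[
\E[r_A(S,T)]\le\rho\cdot\E[f_A(S,T)]\qquad\text{for all states $S$ and $T$.}
\]

This extends the normalization of~\cite{AYY}. With $n$ fixed jobs on identical machines, an algorithm that treats the machines symmetrically has
\[
\E[f_A(S,T)]=n\frac{|M_S\setminus M_T|}{|M_S|}+n\frac{|M_T\setminus M_S|}{|M_T|},
\]
and their reference cost $r^*(S,T)$ is the larger of these two terms.

\subsection{Impossibility of a better tradeoff}

A well-known example shows that some additive term in the makespan is needed. Take machines $1,\ldots,m$ and, for each $i<m$, a unit job eligible on $i$ and $i+1$. Alternately insert and delete a unit job eligible only on machine $1$ and a unit job eligible only on machine $m$. Here $K=\OPT=\pmax=1$, and any algorithm with makespan below $2$ moves $m-1$ jobs at each alternation.

The next theorem applies however large a multiple of $\pmax$ is allowed.

\begin{theorem}
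\label{thm:lower}
Fix $\alpha>1$, $c\ge0$ and $\beta<1/(\alpha-1)$. For every sufficiently large $K$ there is a system of $K^{O(1)}$ jobs and machines, with all finite processing times within a factor $K$ of each other, and an execution with the following property. Every sequence of assignments with makespan at most $\alpha\cdot\OPT+c\cdot\pmax$ in each state reassigns at least $K^\beta$ jobs per step on average.

The execution can be chosen so that each step adds or removes one job. It can also be chosen so that the jobs are fixed and each step adds or removes one machine that is eligible for a single job.
\end{theorem}

In both versions each step has forced cost at most $1$. The proof is in Appendix~\ref{app:lower}.

\section{Price-based algorithms}
\label{sec:price}

From now on $0<\eps\le1$ and $\gamma=1+\eps$. We first treat a fractional problem in which reassignments cannot multiply, because work is conserved when it moves.

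An \concept{instance} has at most $N$ \concept{items} $a$, with weights $w_a\in[1,W]$, and finitely many \concept{bins} $b$, with speeds $s_b>0$. Each item has a nonempty set of eligible bins and takes time $w_a/s_b$ on bin $b$. Put
\[
k^*=\lceil\log_\gamma(NW)\rceil,\qquad
\lambda=\lceil (k^*+1)\log_\gamma(N+1)\rceil=O\bigl(\eps^{-2}\log^2(2NW)\bigr).
\]
Given a vector $V\ge0$ of bin \concept{volumes}, each eligible pair has a \concept{price} and a \concept{share}:
\[
\pi_{ab}(V)=\frac{\max\{V_b,w_a\}}{s_b},\qquad
X_{ab}(V)=\Bigl(\nu_a\,\pi_{ab}(V)^{-\lambda}-\frac1N\Bigr)_+ .
\]
Here $t_+=\max\{t,0\}$, and $\nu_a>0$ is the unique number for which the shares of $a$ sum to $1$. All other pairs have share $0$. The \concept{demand} for bin $b$ is $D_b(V)=\sum_a w_aX_{ab}(V)$, and $V$ is an \concept{equilibrium} if $D(V)=V$. The \concept{price-based algorithm} outputs the shares at equilibrium.

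We will use one estimate repeatedly. If $V\le V^*$ coordinatewise, then
\begin{equation}
\label{eq:drop}
X_{ab}(V)-X_{ab}(V^*)\le\Bigl(X_{ab}(V)+\frac1N\Bigr)\min\Bigl\{1,\frac{\lambda(V^*_b-V_b)}{\max\{V^*_b,w_a\}}\Bigr\}.
\end{equation}
Indeed, raising prices can only raise $\nu_a$, so the share falls by no more than it would with $\nu_a$ held fixed. That fall is at most $\nu_a\pi_{ab}(V)^{-\lambda}(1-t^\lambda)$, where $t=\pi_{ab}(V)/\pi_{ab}(V^*)$. Now use $\nu_a\pi_{ab}(V)^{-\lambda}\le X_{ab}(V)+1/N$ and $1-t^\lambda\le\min\{1,\lambda(1-t)\}$.

\begin{lemma}
\label{lem:equil}
Every instance has a unique equilibrium $V^\circ$, and $\|V-V^\circ\|_1\le\|V-D(V)\|_1$ for all $V\ge0$.
\end{lemma}
\begin{proof}
Let $\eta=1/(1+\lambda(N+1))$ and $F(V)=(1-\eta)V+\eta D(V)$. Raise a single coordinate $V_b$ by $t$. By~\eqref{eq:drop}, $D_b$ falls by at most $\lambda(N+1)t$ and no other demand falls. Hence no coordinate of $F$ falls. The total demand is always $\sum_a w_a$, so $F$ changes by exactly $(1-\eta)t$ in $\ell_1$.

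Changing coordinates one at a time shows that $F$ is a $(1-\eta)$-contraction in $\ell_1$. It therefore has a unique fixed point $V^\circ$, and $\|V-V^\circ\|_1\le\|V-F(V)\|_1/\eta=\|V-D(V)\|_1$.
\end{proof}

\subsection{Reassignment costs}

Write $\|X\|_w=\sum_{a,b}w_a|X_{ab}|$.

\begin{lemma}
\label{lem:sens}
Let the instance $I'$ be obtained from $I$ by deleting items and bins, with $N$ and $\lambda$ unchanged. Let $X$ and $X'$ be the equilibrium shares of $I$ and $I'$, and let $\Phi$ be the sum of $w_aX_{ab}$ over the pairs of $I$ that are not in $I'$. Then $\|X-X'\|_w\le8\lambda\Phi$.
\end{lemma}
\begin{proof}
We first show that in any instance, if $V\le V^*$, then
\begin{equation}
\label{eq:mono}
\|X(V)-X(V^*)\|_w\le4\lambda\|V^*-V\|_1+2\|D(V)-V\|_1 .
\end{equation}
The shares of each item sum to $1$, so the left side is twice the total weighted decrease. Multiply~\eqref{eq:drop} by $w_a$ and sum over $a$ for a fixed $b$ with $V^*_b>V_b$. The terms $1/N$ contribute at most $\lambda(V^*_b-V_b)$. The other terms contribute at most
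\[
D_b(V)\min\Bigl\{1,\frac{\lambda(V^*_b-V_b)}{V^*_b}\Bigr\}\le|D_b(V)-V_b|+\lambda(V^*_b-V_b).
\]
Summing over $b$ gives~\eqref{eq:mono}.

Now let $V$ be the equilibrium of $I$ restricted to the bins of $I'$. Let $Y$ and $D'(V)$ be the shares and demands of $I'$ at $V$. Deleting bins can only raise $\nu_a$, so $Y_{ab}\ge X_{ab}$ on every surviving pair. The total weighted increase equals the weight that surviving items had on deleted bins. The only other change in the demand for surviving bins comes from deleted items. Hence
\[
\|X-Y\|_w\le2\Phi\qquad\text{and}\qquad\|D'(V)-V\|_1\le\Phi .
\]
By Lemma~\ref{lem:equil}, the equilibrium $V'$ of $I'$ satisfies $\|V-V'\|_1\le\Phi$. Apply~\eqref{eq:mono} in $I'$ to each of $V$ and $V'$, with $V^*$ their coordinatewise maximum. This gives $\|Y-X'\|_w\le4\lambda\|V-V'\|_1+2\Phi$. The total is at most $(4\lambda+4)\Phi\le8\lambda\Phi$.
\end{proof}

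\subsection{Makespan at equilibrium}

\begin{lemma}
\label{lem:price}
Suppose some integral assignment of items to bins has makespan at most $C$. Then at equilibrium $V_b/s_b\le\gamma^2C$ for every bin, and $w_a/s_b\le\gamma^2C$ whenever $X_{ab}>0$.
\end{lemma}
\begin{proof}
Let $\zeta=(N+1)^{1/\lambda}$, so that $\zeta^{k^*+1}\le\gamma$. Let $o(a)$ be the bin of $a$ in the given assignment. If $X_{ab}>0$, then $\nu_a\pi_{ab}^{-\lambda}>1/N$, while $\nu_a\pi_{a,o(a)}^{-\lambda}\le1+1/N$. Hence
\begin{equation}
\label{eq:cheap}
\pi_{ab}\le\zeta\,\pi_{a,o(a)}\qquad\text{whenever }X_{ab}>0 .
\end{equation}

Let $B_k=\{b: V_b/s_b>\gamma\zeta^kC\}$, and let $W_k$ be the total weight of the items with $o(a)\in B_k$. An item with a positive share in $B_{k+1}$ has $\pi_{a,o(a)}>\gamma\zeta^kC$ by~\eqref{eq:cheap}. Since $w_a/s_{o(a)}\le C$, this forces $o(a)\in B_k$. Therefore
\[
W_{k+1}\le C\sum_{b\in B_{k+1}}s_b\le\frac1\gamma\sum_{b\in B_{k+1}}V_b\le\frac{W_k}\gamma ,
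\]
and in the same way $W_0\le NW/\gamma$. So $W_{k^*}<1$, which means that no item has $o(a)\in B_{k^*}$. Thus $\pi_{a,o(a)}\le\gamma\zeta^{k^*}C$ for all $a$. By~\eqref{eq:cheap}, every pair with a positive share has price at most $\gamma^2C$, which gives both claims.
\end{proof}

\section{Algorithm based on lifting and matching}
\label{sec:alg}

On unrelated machines a job has no weight that it keeps when it moves. The algorithm \alg\ supplies one. It makes copies of each job with geometrically spaced weights from $1$ to $R$, and copies of each machine at all geometrically spaced speeds. A job copy may use only the copy of a machine on which its processing time comes out right. The result is an instance of Section~\ref{sec:price}, which we solve and then average over the copies.

The two sides of the tradeoff are visible here. A displaced job copy has weight at most $R$, which limits the multiplication of reassignments to $R$. The copies of a job span a range $\log R$ of scales, while the copies of a machine that are used span $\log R+\log K$. So averaging loses a factor $1+\log K/\log R$ in the makespan.

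The average must then be rounded in a way that is itself path-independent and stable. We reduce this to a matching problem in a graph of small degree, which we solve by an auction whose bidders drop out at random.

We now define the algorithm formally. Let $R\ge2$, and put
\begin{gather*}
G=\lfloor\log_\gamma R\rfloor+1,\qquad \delta=\eps/4,\qquad d=\lceil12\delta^{-2}\ln(16n^2m)\rceil,\\
H=\lceil(2/\delta)\ln(4nm)\rceil+1,\qquad q=\delta^3/(200Hd^5).
\end{gather*}
All random choices below belong to the seed. They are indexed by the names of jobs and slots, so the same choices are used in every state. There are four stages.

\begin{enumerate}
\item Lifting stage: For each eligible pair let $k_{ij}=\lceil\log_\gamma p_{ij}\rceil$. For each $j\in J_S$ and $0\le g<G$, create an item $(j,g)$ of weight $\gamma^g$. A bin $(i,h)$, with $i\in M_S$ and $h\in\mathbb Z$, has speed $\gamma^h$. For each eligible pair $(i,j)$, item $(j,g)$ is eligible on bin $(i,g-k_{ij})$, where it takes time $\gamma^{k_{ij}}$. Bins with no eligible item are ignored. Compute the equilibrium shares $X$ with $N=nG$ and $W=R$, and set
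\[
x^S_{ij}=\frac1G\sum_{g=0}^{G-1}X_{(j,g),(i,g-k_{ij})}.
\]

\item Slotting stage: For each machine $i$, order the jobs by nonincreasing $p_{ij}$, breaking ties by name. In this order lay half-open intervals $I_{ij}$ of length $\gamma x_{ij}$ end to end, starting at $0$. Cut the line into \concept{blocks} $[e_t,e_{t+1})$, where $e_0=0$ and $e_{t+1}=\lfloor\gamma e_t\rfloor+1$. Each integer $s\in[e_t,e_{t+1})$ gives a \concept{slot} $v=(i,s)$, with
\[
y_{jv}=\frac{|I_{ij}\cap[e_t,e_{t+1})|}{\gamma\,(e_{t+1}-e_t)}.
\]

\item Sampling stage: In a \concept{trial}, each job $j$ makes $d$ draws. Its $t$-th draw is the slot $v$ maximizing $y_{jv}/\xi_{jtv}$, where the $\xi_{jtv}$ are independent exponential variables of mean $1$. The trial is \concept{good} if no slot is drawn more than $(1-\delta)d$ times. Take the first good trial in a sequence of independent trials, and let $\Gamma$ be the bipartite graph joining each job to the slots it drew.

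\item Matching stage: Each slot $v$ has a list of \concept{offers} $(v,j,\ell)$, one for each neighbor $j$ and each \concept{level} $\ell\in\{1,\ldots,2H\}$. The list is sorted by increasing level and then by the name of the job. Each offer of level above $H$ is \concept{marked} independently with probability $q$, and each list is cut just before its first marked offer. Jobs prefer offers of higher level, and each job breaks ties by its own uniformly random order on the slots.

While some slot is not held by a job and has offers left, it makes its next offer. The job that receives it holds the best offer it has seen and releases the other, if there is one. At the end, each job goes to the machine whose slot it holds.
\end{enumerate}

The first stage is already a complete, deterministic solution when jobs may be split. Let $\varphi(S,T)$ be the sum of $x^S_{ij}$ over the pairs absent from $T$. When two vectors are compared, missing coordinates count as $0$.

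\begin{theorem}
\label{thm:frac}
The vector $x^S$ is a fractional assignment that uses only pairs with $p_{ij}\le\gamma^3\OPT$. Each machine has load at most $\gamma^5(1+\log K/\log R)\cdot\OPT$. For all states $S$ and $T$,
\[
\|x^S-x^T\|_1\le8\lambda R\,\bigl(\varphi(S,T)+\varphi(T,S)\bigr),
\qquad\text{where }\lambda=O\bigl(\eps^{-2}\log^2(nR/\eps)\bigr).
\]
\end{theorem}
\begin{proof}
The shares of each item sum to $1$, so $\sum_ix^S_{ij}=1$. If an optimal assignment puts $j$ on $i$, put each item $(j,g)$ in bin $(i,g-k_{ij})$. A bin $(i,h)$ then receives at most one copy of each job on $i$, so the makespan is at most $\gamma\,\OPT$. By Lemma~\ref{lem:price}, all bin loads and all processing times in use are at most $\gamma^3\OPT$.

For a fixed machine $i$, the exponents $k_{ij}$ differ by at most $\kappa=\lceil\log_\gamma K\rceil$. So at most $G+\kappa$ bins $(i,h)$ are used, and
\[
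\sum_jp_{ij}x^S_{ij}\le\frac1G\sum_h\frac{V_{(i,h)}}{\gamma^h}\le\Bigl(1+\frac\kappa G\Bigr)\gamma^3\OPT .
\]
Since $G\ge\log_\gamma R$ and $R\ge2$, we have $\kappa/G\le\log K/\log R+2\eps$. This gives the load bound.

Let $U$ be the state with machines $M_S\cap M_T$ and with those jobs of $J_S\cap J_T$ that have an eligible machine there. An eligible pair of $S$ is absent from $U$ exactly when it is absent from $T$. The lifted instance of $U$ arises from that of $S$ by deletions, with $\Phi\le RG\,\varphi(S,T)$. All weights are at least $1$, so Lemma~\ref{lem:sens} gives
\[
\|x^S-x^U\|_1\le8\lambda\Phi/G\le8\lambda R\,\varphi(S,T).
\]
The same holds with $S$ and $T$ exchanged.
\end{proof}

The other three stages can be applied to any fractional assignment $x$ of a state. In the next lemmas, primes denote the objects built from a second fractional assignment $x'$, possibly of another state.

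\begin{lemma}
\label{lem:slots}
In the slotting stage, the $y_{jv}$ over the slots of machine $i$ sum to $x_{ij}$. Each slot has $\sum_jy_{jv}\le1/\gamma$, and this sum is positive for at most $4nm$ slots. Moreover
\[
\|y-y'\|_1=O(\eps^{-1}\log(2n))\,\|x-x'\|_1 .
\]
Any matching of jobs to slots along pairs with $y_{jv}>0$ gives machine $i$ a load of at most
\[
\gamma^2\sum_jp_{ij}x_{ij}+\max\{p_{ij}:x_{ij}>0\}.
\]
\end{lemma}
\begin{proof}
The first two claims follow from the definition. A block that meets an interval has $e_t<2n$, and each of its slots has $s\le\gamma e_t<4n$. Since $e_{t+1}>\gamma e_t$, there are $O(\eps^{-1}\log(2n))$ such blocks.

Fix $i$ and $e\ge0$, and lengthen one interval by $\tau$. In the vector $(|I_{ij}\cap[0,e)|)_j$, one entry grows by at most $\tau$, no other entry grows, and the sum does not fall. So the vector moves by at most $2\tau$ in $\ell_1$, and the corresponding vector for a block moves by at most $4\tau$. Changing $x$ into $x'$ one coordinate at a time, and summing over the blocks with $e_t<2n$, bounds $\|y-y'\|_1$.

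For the load, let $P(u)=p_{ij}$ for $u\in I_{ij}$, and let $P(u)=0$ beyond the last interval. The function $P$ is nonincreasing. A job in slot $s\in[e_t,e_{t+1})$ takes time at most $P(e_t)\le P(s/\gamma)$. The load is therefore at most
\[
P(0)+\sum_{s\ge1}P(s/\gamma)\le P(0)+\gamma\int_0^\infty P(u)\,du=P(0)+\gamma^2\sum_jp_{ij}x_{ij}.\qedhere
\]
\end{proof}

For a set $B$ of slots in a graph, let $J(B)$ be the set of jobs all of whose neighbors lie in $B$. Call the graph \concept{admissible} if it has at most $n$ jobs and $4nm$ slots, all degrees are at most $d$, and $|J(B)|\le(1-\delta)|B|$ for every $B$. Deleting jobs preserves admissibility.

\begin{lemma}
\label{lem:sample}
The graph $\Gamma$ is admissible. The expected number of jobs whose neighborhoods differ in $\Gamma$ and $\Gamma'$, including jobs present in only one, is at most $3d\,\|y-y'\|_1$. Each slot $v$ has a neighbor with probability at least $\frac34\sum_jy_{jv}$.
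\end{lemma}

\begin{lemma}
\label{lem:match}
Run the matching stage on a fixed admissible graph.
\begin{enumerate}
\item[(a)] The outcome does not depend on the order in which slots act, and every job is matched.
\item[(b)] Each slot that has a neighbor is matched with probability at least $1/(2d)$.
\item[(c)] Deleting any given job changes the slots of $O(\log(2nm)/(q\delta))$ other jobs in expectation.
\end{enumerate}
\end{lemma}

These two lemmas are proved in Appendices~\ref{app:sample} and~\ref{app:match}. With Lemma~\ref{lem:slots} they give a path-independent form of the rounding of~\cite{LST,ST}.

\begin{lemma}
\label{lem:round}
Stages 2--4 turn a fractional assignment $x$ into an assignment with the following properties.
\begin{enumerate}
\item[(a)] Machine $i$ has load at most $\gamma^2\sum_jp_{ij}x_{ij}+\max\{p_{ij}:x_{ij}>0\}$.
\item[(b)] The assignments for $x$ and $x'$ differ on at most $\poly(\log(2nm)/\eps)\,\|x-x'\|_1$ jobs in expectation.
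\item[(c)] For any state $T$, the mass of $x$ on pairs absent from $T$ is at most $4d$ times the expected number of jobs assigned along such pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemmas~\ref{lem:slots}, \ref{lem:sample} and~\ref{lem:match}(a).

For (b), condition on $\Gamma$ and $\Gamma'$, which are independent of the marks and the tie-breaking orders. From each graph, delete one at a time the jobs whose neighborhoods differ. The two sequences end in the same graph, apart from isolated slots. Lemma~\ref{lem:match}(c) bounds the cost of each deletion, and Lemmas~\ref{lem:slots} and~\ref{lem:sample} bound the expected number of deletions.

For (c), Lemmas~\ref{lem:sample} and~\ref{lem:match}(b) show that machine $i$ receives at least $\sum_jx_{ij}/(3d)$ jobs in expectation. Let $f$ be the number of jobs assigned along absent pairs. The mass of $x$ on machines outside $M_T$ is then at most $3d\E[f]$. The mass on jobs outside $J_T$ equals the number of those jobs, which is at most $f$.
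\end{proof}

Combining the fractional solution with the rounding gives the main theorem.

\begin{theorem}
\label{thm:main}
For every $R\ge2$ and $0<\eps\le1$ there is a randomized path-independent algorithm for unrelated machines with the following two properties.

With probability $1$, its makespan in every state is at most
\[
(1+\eps)\Bigl(1+\frac{\log K}{\log R}\Bigr)\cdot\OPT+\min\{\pmax,\OPT\}.
\]

Its reassignment ratio, under arbitrary changes of both jobs and machines, is
\[
R\cdot\poly\bigl(\log(nmR)/\eps\bigr).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:frac} and Lemma~\ref{lem:round}(a), \alg\ has makespan at most
\[
\gamma^7(1+\log K/\log R)\,\OPT+\min\{\pmax,\OPT\}+(\gamma^3-1)\,\OPT .
\]
This is the stated bound once $\eps$ is divided by a constant. By Lemma~\ref{lem:round}(b) and Theorem~\ref{thm:frac},
\[
\E[r_A(S,T)]\le R\cdot\poly(\log(nmR)/\eps)\cdot\bigl(\varphi(S,T)+\varphi(T,S)\bigr).
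\]
By Lemma~\ref{lem:round}(c), the last factor is at most $4d\E[f_A(S,T)]$.
\end{proof}

\begin{corollary}
\label{cor:exponent}
Fix $\alpha>1$. For systems of aspect ratio at most $K$, there is a path-independent algorithm with makespan at most $\alpha\cdot\OPT+\min\{\pmax,\OPT\}$ and reassignment ratio
\[
K^{1/(\alpha-1)}\polylog(nmK).
\]
No algorithm, path-independent or not, achieves this with a smaller exponent of $K$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps=\min\{(\alpha-1)/2,\,1/\log_2(2K)\}$ and $R=\max\{2,K^{(1+\eps)/(\alpha-1-\eps)}\}$. Then $(1+\eps)(1+\log K/\log R)\le\alpha$ and $R=O(K^{1/(\alpha-1)})$. The second claim follows from Theorem~\ref{thm:lower}, whose systems have $\polylog(nmK)=K^{o(1)}$.
\end{proof}

When jobs have sizes and we pay for the total size moved, the lifting stage is unnecessary.

\begin{corollary}
\label{cor:volume}
Suppose $p_{ij}\in\{w_j/s_i,\infty\}$, with sizes $w_j\in[1,W]$ and arbitrary speeds $s_i$. Count job $j$ with weight $w_j$ in both $r_A$ and $f_A$. Then there is a path-independent algorithm with makespan at most $(3+\eps)\cdot\OPT$ and reassignment ratio $\poly(\log(2nmW)/\eps)$.
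\end{corollary}
\begin{proof}
Assume $\eps\le1/2$. Run the price-based algorithm with jobs as items and machines as bins. Divide the jobs into bands $\eps^{-k}\le w_j<\eps^{-k-1}$, and apply stages 2--4 to each band separately.

By Lemma~\ref{lem:price}, the fractional loads and the processing times in use are at most $\gamma^2\OPT$. On one machine, the additive terms of Lemma~\ref{lem:round}(a), taken from the highest band in use downward, sum to at most $\gamma^2\OPT\cdot(1+1+\eps+\eps^2+\cdots)$. So the makespan is at most $(3+O(\eps))\,\OPT$.

Lemma~\ref{lem:sens}, applied through the intermediate state $U$ of Theorem~\ref{thm:frac}, bounds the weighted change in the fractional assignment. Sizes in a band differ by a factor of at most $1/\eps$, so Lemma~\ref{lem:round}(b) and (c) each hold with weights at the loss of that factor. Finally, rescale $\eps$.
\end{proof}

The algorithm \alg\ does not need to know $K$, and it remains useful when $K$ is unbounded. Pairs with $p_{ij}\le\eps\,\OPT/n$ add at most $\eps\,\OPT$ to any load, and pairs with $p_{ij}>\gamma^3\OPT$ are not used. Counting bins for the remaining pairs only, we may replace $K$ by $O(n/\eps)$ in Theorem~\ref{thm:main}. Thus on every system makespan $O(\alpha)\cdot\OPT$ is possible with ratio $n^{1/\alpha}\polylog(nm)$, which matches the form of the lower bound in~\cite{KLS}.

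The assignment $A_S$ can be computed in expected polynomial time. Iterating the contraction of Lemma~\ref{lem:equil} gains one bit of accuracy every $O(\lambda N)$ steps. The later stages use the equilibrium only to identify the maximizers of $y_{jv}/\xi_{jtv}$. Since the $\xi_{jtv}$ are exponential, the chance that these are undecided falls geometrically with the number of bits computed.

\section{Conclusions and future work}
\label{sec:concl}

We have shown that path-independent load balancing is possible on unrelated machines with changing jobs. The optimal exponent in the tradeoff between makespan and reassignments is $1/(\alpha-1)$, the same as for an algorithm that sees the entire execution.

The bounds are tight in the exponent of $K$, but not in their logarithmic factors. The fractional algorithm loses two logarithms, and the full algorithm as analyzed here loses twelve. The right power is unknown even for unit jobs.

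The tradeoff is exact when an additive $\pmax$ is allowed in the makespan. For a purely multiplicative guarantee $\alpha>2$ with large jobs, our results place the exponent between $1/(\alpha-1)$ and $1/(\alpha-2)$.

Aspnes, Yang and Yin also asked about adversaries that observe the assignments. Our makespan bounds hold against them, and so does the whole of Theorem~\ref{thm:frac}. The reassignment bound for unsplit jobs is proved only for an oblivious adversary, and we do not know whether it can be derandomized.

\appendix

\section{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

Choose positive integers $a,b$ with $\beta<b/a<1/(\alpha-1)$, so that $\theta=a+b-b\alpha$ is positive. Choose integers $\Delta\ge2$ and $u\ge1$ with $a/\Delta\le\theta/4$ and $bc/u\le\theta/4$. These are all constants. Let $P=\lfloor K^{1/a}\rfloor$ and $Q=P^b$.

\paragraph{Rows.}
A \concept{row} consists of $b$ clusters of machines, numbered $0,\ldots,b-1$, where cluster $t$ has $P^{at}$ machines. Each job has a \concept{type} $\ell\in\{0,\ldots,ab\}$. It will be eligible on cluster $t$ only if $at\le\ell\le a(t+1)$, and its processing time there is $P^{at-\ell}/u$. So all finite processing times lie in $[1/(Ku),1/u]$.

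Give a job of type $\ell$ \concept{mass} $1/(uP^\ell)$, and call $uP^\ell$ such jobs a \concept{bundle}. The mass in a cluster equals the average load of its machines. A bundle can be spread evenly over an eligible cluster, giving each machine load $1$.

For each $1\le t\le b-1$, each row has a \concept{connector}: a bundle of type $at$ that is eligible on its clusters $t-1$ and $t$. The $b-1$ connectors can be placed in distinct clusters so as to leave any chosen cluster empty.

\paragraph{The tree.}
Take a complete $\Delta$-ary tree of height $a$, with a row at each leaf. A node at height $k$ owns jobs of type $kb$: one bundle if $k=0$, and $\Delta^k-\Delta^{k-1}$ bundles otherwise. Each of these bundles has $uQ^k$ jobs. They are eligible on cluster $\min\{\lfloor kb/a\rfloor,b-1\}$ of every row below the node. The system has $O(K^b)$ jobs and machines.

Suppose that the connectors and the jobs of one root-to-leaf path are present. Then $\OPT\le1$. Indeed, the leaf puts its bundle in its own row. Every other node on the path puts one bundle in each row that is below it but not below its child on the path. Each row receives exactly one bundle, and its connectors make room for it.

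\paragraph{The execution.}
Jobs are inserted and deleted one at a time. First insert the connectors, and then visit the root. A \concept{visit} to a node inserts its jobs, performs $Q$ rounds if the node is not a leaf, and deletes its jobs. A \concept{round} visits each child once. There are $(Q\Delta)^{a-k}$ visits at height $k$, each inserting at most $u(Q\Delta)^k$ jobs of its own node. There are at most $bu(Q\Delta)^a$ connector jobs. So the number of steps is at most
\[
(2a+2+b)\,u\,(Q\Delta)^a .
\]

A \concept{checkpoint} is a moment at which all jobs of a leaf have just been inserted. The makespan is then at most $\alpha+c/u$, so the row of that leaf holds mass at most $b\alpha+\theta/4$. We now bound the same mass from below, on average over the checkpoints.

The connectors and the leaf's own bundle contribute $b$. Consider a round of a node $z$ at height $k\ge1$. When the round begins, the jobs of $z$ have average mass $1-1/\Delta$ per row below $z$. Each of these rows has the same number of checkpoints in the round. A reassignment of a job of $z$ changes the mass in a row by at most $1/(uQ^k)$. So if these jobs are reassigned $r$ times in the round, their average contribution at its checkpoints is at least $1-1/\Delta-r/(uQ^k)$.

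The rounds at height $k$ divide the checkpoints into equal parts, and there are at least $Q^{a-k+1}$ of them. Let $r_{\rm all}$ be the total number of reassignments. Averaging over rounds and summing over $k=1,\ldots,a$ gives
\[
b+a\Bigl(1-\frac1\Delta\Bigr)-\frac{r_{\rm all}}{uQ^{a+1}}\le b\alpha+\frac\theta4 .
\]
Hence $r_{\rm all}\ge(\theta/2)\,uQ^{a+1}$. The average cost per step is $\Omega(Q)=\Omega(K^{b/a})$, which exceeds $K^\beta$ for large $K$.

\paragraph{Fixed jobs.}
Give each job a private machine on which it takes time $1/u$, and keep all jobs present. Replace the insertion of a job by the failure of its private machine, and its deletion by the recovery of that machine. We still have $\OPT\le1$ at every checkpoint. A job whose private machine is down must be in a row, so the count above is unchanged.\qed

\section{Proof of Lemma~\ref{lem:sample}}
\label{app:sample}

In a good trial all degrees are at most $d$. The jobs of $J(B)$ make $d|J(B)|$ draws in $B$, so $d|J(B)|\le(1-\delta)d|B|$. Thus $\Gamma$ is admissible.

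The draws in a trial are independent, and each draw of job $j$ equals $v$ with probability $y_{jv}$. Call a set of draws \concept{crowded} if some slot occurs in it more than $(1-\delta)d-1$ times. The expected number of draws of a slot is at most $d/\gamma\le(1-2\delta)d$, and $\delta d\ge2$. By a Chernoff bound, the draws of a trial, or any fixed subset of them, are crowded with probability at most
\[
4nm\,e^{-\delta^2d/12}\le\frac1{4n}.
\]
A trial is good if its draws with any one omitted are not crowded.

Suppose job $j$ is present for both $y$ and $y'$, and $y_{jv},y'_{jv}>0$. Integrating over $\xi_{jtv}$ shows that its $t$-th draw equals $v$ for both with probability
\[
\Bigl(\sum_{v'}\max\Bigl\{\frac{y_{jv'}}{y_{jv}},\frac{y'_{jv'}}{y'_{jv}}\Bigr\}\Bigr)^{-1}
\ge\frac{\min\{y_{jv},y'_{jv}\}}{\sum_{v'}\max\{y_{jv'},y'_{jv'}\}} .
\]
Let $\tau=\|y_j-y'_j\|_1$. Summing over $v$, the two draws agree with probability at least $(1-\tau/2)/(1+\tau/2)\ge1-\tau$. A job present on only one side has $\tau=1$, and we count its draws as differing. So the expected number of differing draws in one trial is at most $\mu=d\,\|y-y'\|_1$.

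If the first trial is good for $y$ but not for $y'$, then some draw differs, and the other draws for $y'$ are crowded. For a given draw these two events are independent. So this happens with probability at most $\mu/(4n)$, and likewise with $y$ and $y'$ exchanged. If the first trial is good for neither, which has probability at most $1/4$, the process starts afresh. At most $2n$ jobs can differ. The expected number $h$ of differing jobs therefore satisfies
\[
h\le\mu+2n\cdot\frac{2\mu}{4n}+\frac h4 ,
\]
which gives $h\le3\mu$.

Finally, a given draw of $j$ in the first trial equals $v$, with the other draws not crowded, with probability at least $\frac34y_{jv}$. When this occurs the trial is good, so it occurs for at most $d$ draws at once. Summing over all draws and dividing by $d$ shows that $v$ has a neighbor with probability at least $\frac34\sum_jy_{jv}$.\qed

\section{Proof of Lemma~\ref{lem:match}}
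\label{app:match}

Let $\Gamma$ be the graph, and let $Z$ be the set of slots that have a marked offer in $\Gamma$. Slots belong to $Z$ independently, each with probability at most
\[
z=Hdq=\frac{\delta^3}{200d^4}.
\]

\paragraph{Part (a).}
Let $O$ be the set of offers made in one complete run, and suppose another run makes an offer outside $O$. Consider the first such offer. It is not first on its list, since all first offers lie in $O$. The preceding offer on its list lies in $O$, and was released in favor of a better offer that also lies in $O$. So that preceding offer is not held at the end of the first run either, and its slot must have gone on to make the next offer. This is a contradiction. Hence all complete runs make the same offers and have the same outcome.

Suppose that job $j$ has received no offer of level above $\ell$, where $0\le\ell<2H$. No neighbor $v$ of $j$ has made the offer $(v,j,\ell+1)$. So at the end of the run each neighbor $v$ satisfies:
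\begin{equation}
\label{eq:nbr}
\text{either $v$ is matched at level at most $\ell+1$, or $v$ is unmatched, $v\in Z$ and $\ell\ge H$.}
\end{equation}
Let $B_\ell$ be the set of slots matched at level at most $\ell$. For $\ell<H$, the jobs matched to $B_\ell$ lie in $J(B_{\ell+1})$, so $|B_\ell|\le(1-\delta)|B_{\ell+1}|$. Hence $|B_1|\le(1-\delta)^{H-1}\cdot4nm<1$. Every job has a neighbor, since $J(\emptyset)$ is empty. An unmatched job has received no offer, so by~\eqref{eq:nbr} it would have a neighbor in $B_1$. Thus all jobs are matched.

\paragraph{Part (b).}
Let $j$ be a neighbor of $v$. With probability at least $(1-z)/d\ge1/(2d)$, we have $v\notin Z$ and $j$ ranks $v$ first among its neighbors. In that case $v$ cannot end unmatched, because it would have made the offer $(v,j,2H)$, which is never released.

\paragraph{Marked slots are sparse.}
For part (c) we need two preliminary facts. Call two slots \concept{adjacent} if they have a common neighbor, so that each slot is adjacent to at most $d^2$ others. Define the \concept{surplus} of a set of slots by $\sigma(B)=|B|-|J(B)|$. It is integer-valued and submodular, and $\sigma(B)\ge\delta|B|$. Let $k_0=\lceil\log_2(8n^2m)\rceil$. The first fact is that with probability at least $1-1/n$,
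\begin{equation}
\label{eq:sparse}
\text{every connected set $B$ with $\sigma(B)\le2|B\cap Z|$ has $\sigma(B)<k_0$.}
\end{equation}

For a set $X$ of slots, let $\rho(X)$ be the least surplus of a superset of $X$. By submodularity there is a unique largest superset $\overline X$ attaining it, and $X\subseteq X'$ implies $\overline X\subseteq\overline{X'}$. We have $|\overline X|\le\rho(X)/\delta$. Adding to $X$ a slot outside $\overline X$ raises $\rho$ by at least $1$.

Fix a slot $v$ and an integer $k\ge1$, and let $B\ni v$ be connected with $\sigma(B)=k$. Start with $X=\{v\}$. Repeatedly take the first untested slot, in a fixed order, that lies outside $\overline X$ and is adjacent to $\overline X$. Test whether it belongs to $B$, and if so add it to $X$. When no such slot remains, connectivity gives $B\subseteq\overline X$.

Throughout, $X\subseteq B$ and so $\rho(X)\le k$. Hence at most $k$ tests are positive, the final set $\overline X$ has at most $k/\delta$ slots, and there are at most $d^2k/\delta$ tests. The final set is determined by the positions of the positive tests in the sequence. So as $B$ varies, at most $(ed^2/\delta)^k$ final sets arise, and this family does not depend on $Z$.

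A given final set contains at least $k/2$ slots of $Z$ with probability at most $(2ez/\delta)^{k/2}$. So some such $B$ has $\sigma(B)\le2|B\cap Z|$ with probability at most
\[
\Bigl(\frac{ed^2}\delta\Bigr)^k\Bigl(\frac{2ez}\delta\Bigr)^{k/2}=\Bigl(\frac{e^{3/2}}{10}\Bigr)^k\le2^{-k}.
\]
Summing over $v$ and over $k\ge k_0$ gives at most $4nm\cdot2^{1-k_0}\le1/n$.

\paragraph{Low slots form small components.}
Call an offer \concept{low} if its level is at most $H$, and \concept{high} otherwise. Call a slot low if it is matched by a low offer at the end of the run on $\Gamma$. The second fact is that, given~\eqref{eq:sparse}, every connected set of low slots has fewer than $k_0/\delta$ elements.

Let $C_0$ be such a set, nonempty. Obtain $C_{t+1}$ from $C_t$ by adding all neighbors of the jobs matched to $C_t$. Each $C_t$ is connected. By~\eqref{eq:nbr} and induction, for $t\le H$ each slot of $C_t$ is either matched at level at most $H+t$, or unmatched and in $Z$.

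Since $(1-\delta/2)^H\cdot4nm\le1$, there is some $t<H$ with $|C_t|\ge(1-\delta/2)|C_{t+1}|$. At least $|C_t|-|C_t\cap Z|$ jobs are matched to $C_t$, and they all lie in $J(C_{t+1})$. Therefore
\[
\sigma(C_{t+1})\le\frac\delta2|C_{t+1}|+|C_t\cap Z|\le\frac12\sigma(C_{t+1})+|C_{t+1}\cap Z| .
\]
Now~\eqref{eq:sparse} gives $\sigma(C_{t+1})<k_0$, and so $|C_0|\le|C_{t+1}|<k_0/\delta$.

\paragraph{Part (c).}
Run the process on $\Gamma$ to completion, revealing the mark of a high offer only when its slot is about to make it. Then delete the given job $j$ and erase all offers to it. What remains is a legal partial run on $\Gamma-j$. By part (a), continuing it yields the outcome for $\Gamma-j$.

A slot can now act only if $j$ was holding it, or if its list was cut by a marked offer to $j$. Let $Y_0$ be the number of slots that can act, so that $\E[Y_0]\le1+Hdq\le2$. Start a \concept{chain} from each of them in turn. Every remaining job already holds an offer, so each new offer releases exactly one slot, possibly the one that made it. That slot acts next, and the chain ends when it has no offers left.

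Let $Y_1$ be the number of high offers in the chains. Each is preceded by an inspection of a mark not revealed before. Every such inspection finds a mark with probability $q$, and a mark that is found ends its chain. Hence $q\E[Y_1]\le\E[Y_0]\le2$.

A slot that makes a low offer in a chain is a low slot, since every other slot has already made all of its low offers. Consecutive offers in a chain come from equal or adjacent slots. So each maximal stretch of consecutive low offers in a chain comes from a connected set of low slots. There are at most $Y_0+Y_1$ such stretches. When~\eqref{eq:sparse} holds, the number of distinct slots that make offers in the chains is therefore at most
\[
Y_1+(Y_0+Y_1)\,k_0/\delta .
\]
Each job that changes its slot ends with a different one of these slots. When~\eqref{eq:sparse} fails, which has probability at most $1/n$, at most $n$ jobs change. The expected number of changes is thus $O(k_0/(q\delta))$, as claimed.\qed

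\end{document}
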